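\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}
\begin{titlepage}
\begin{center}
{\large \bf Neutrino Yukawa Textures that Fix Leptogenesis\\
in the Seesaw Framework with Any Number of Singlets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 3cm

\begin{abstract}
We classify the zero textures of the neutrino Dirac mass matrix in the
Type I seesaw with any number $N$ of heavy neutrinos, in the basis where
these and the charged leptons have diagonal masses. It is shown that at
most $2N-2$ zeroes are allowed. For $N\geq 3$ an allowed texture imposes
on the light neutrino mass matrix either no condition or one of the six
known from four zero textures. We find all textures in which low energy
data and the heavy masses determine the Yukawa couplings. For $N\geq 3$
they are the 72 known four zero textures, 60 textures with only three
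zeroes and 24 textures with $N=4$. We also find all textures that
determine the couplings of one given heavy neutrino, for which the minimal
number of zeroes is $N-1$. Six of the three zero textures can violate CP
at high energies while conserving it at low energies. For the minimal
textures we derive optimal bounds on the leptogenesis asymmetry, which can
lie an order of magnitude below the Davidson--Ibarra bound.
\end{abstract}
\end{titlepage}

\section{Introduction}

Oscillation experiments have measured the neutrino mass splittings and
mixing angles with high precision \cite{nufit}. However, even a complete
knowledge of the light neutrino mass matrix and of the heavy masses would
not determine the Yukawa couplings of the Type I seesaw. The missing
information resides in a complex orthogonal matrix $R$ \cite{CI}, on which
leptogenesis \cite{FY} depends. Zeroes in the Dirac mass matrix $m_D$ can
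supply this information. With two heavy neutrinos, two zeroes give
predictions at low energies \cite{FGY} and one zero already fixes $R$
\cite{IR}.

For three heavy neutrinos the problem was addressed by Branco,
Emmanuel-Costa, Rebelo and Roy \cite{BERR}, following Ref.~\cite{BRS}. They
worked in the weak basis (WB) where the charged lepton and heavy neutrino
mass matrices are diagonal, and assumed three massive light neutrinos. They
showed that $m_D$ has at most four zeroes, and that each of the 72 allowed
four zero textures fixes $R$ and imposes one of six conditions on the light
mass matrix. The phenomenology of these textures was developed in
Refs.~\cite{CRR,MSUY}, and such conditions have been confronted with recent
data in Ref.~\cite{KMNO}. Some three zero textures have been discussed in
connection with WB invariants \cite{BRS} and with $\mu\tau$ symmetry
\cite{AR}. For three heavy neutrinos, the low energy conditions have also
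been classified with zeroes in a nondiagonal heavy mass matrix
\cite{Lav,LMW}. To our knowledge it has not been established, for three or
more heavy neutrinos, exactly which textures connect leptogenesis to low
energy data.

In this paper we answer this question in the WB of Ref.~\cite{BERR}, for any
number $N$ of heavy neutrinos and any number of zeroes. For $N=3$ it turns
out that four zeroes are more than is needed. Three zeroes can fix $R$, and
two can fix the couplings of the lightest heavy neutrino, without imposing
any condition on the light masses and mixing. Both numbers are minimal. We
list all the textures with either property, for every $N$, and give their
couplings in closed form.

Some ingredients are known. Our category (A) below is the triangular
(Cholesky) factorisation of a symmetric matrix. Triangular forms of $m_D$
were used for leptogenesis in Ref.~\cite{tri}, and expressions of the same
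type arise as approximations for a hierarchical $m_D$ \cite{AFS,DMR}. The
equations of our category (C) were studied, for real positive matrices, by
Drton and Yu \cite{DY}. A related identifiability problem occurs in factor
analysis \cite{SKPD}. The new results are the complete classification for
all $N$, the consequences of category (C) for CP violation, and the bounds
of section 7.

Section 2 fixes the notation. In section 3 we obtain the maximal number of
zeroes and all possible low energy conditions. Section 4 lists the textures
that determine $R$, and section 5 those that determine the couplings of one
heavy neutrino. CP violation is treated in section 6 and the physical
implications in section 7. Section 8 contains our conclusions.

\section{Notation and framework}

We add $N$ righthanded singlets to the Standard Model. In the WB where the
charged lepton mass matrix and the heavy mass matrix
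$D={\rm diag}(M_1,\dots,M_N)$ are real and diagonal, the light neutrino mass
matrix is, at tree level,
\begin{equation}
m=-m_D D^{-1}m_D^T=U\,d\,U^T,\qquad d={\rm diag}(m_1,m_2,m_3),
\end{equation}
where $U$ is the leptonic mixing matrix. Greek indices run over
$e,\mu,\tau\equiv1,2,3$, and $e_\alpha$ is the unit vector of flavour
$\alpha$. We put $\Delta=\det m$ and, for $\Delta\neq0$, $W=m^{-1}$. It is
convenient to use the $3\times N$ matrix
\begin{equation}
A=-i\,m_D D^{-1/2}=U\sqrt d\,R ,
\end{equation}
which has the same zeroes as $m_D$. In terms of its columns $a_k$,
\begin{equation}
m=AA^T=\sum_{k=1}^N X_k,\qquad X_k=a_ka_k^T .
\label{sum}
\end{equation}
The sign of $a_k$ is unphysical, and solutions differing by such signs will
not be distinguished. Thus $X_k$ and $M_k$ specify all the couplings of the
heavy neutrino $N_k$. Its washout parameter is
$\tilde m_k=a_k^\dagger a_k$, and its squared mixing with flavour $\alpha$
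is $|A_{\alpha k}|^2/M_k$.

A texture $T$ is a choice of entries of $A$ that are set to zero. The other
entries are free complex numbers. Singlets with no free entry are not
counted in $N$. We call a column single, double or full if it has one, two
or three free entries. Double columns come in three kinds, according to the
position of the zero. A texture is decomposable if the flavours split into
groups that no column links. It is allowed if it forces neither an element
of $U$ nor two of the light masses to vanish, since the data exclude both
\cite{nufit}.

Let $V(T)$ be the smallest algebraic set containing all the matrices $m$
produced by $T$. Its equations are the low energy conditions of the texture.
It is irreducible, and we denote its complex dimension by $\dim T\leq 6$. A
generic $m$ is one outside some proper algebraic subset of $V(T)$. We use
two standard facts \cite{Shaf}. First, an irreducible algebraic set has a
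larger dimension than any algebraic set strictly contained in it. Second,
let a polynomial map between irreducible varieties $Y\to Z$ have a dense
image. Then its fibres over a dense open subset of $Z$ are nonempty and have
dimension $\dim Y-\dim Z$.

Two identities will be needed repeatedly. We say that $N_k$ owns the flavour
$\alpha$ if no other singlet couples to $\alpha$. Eq.~(\ref{sum}) then gives
$m\,e_\alpha=A_{\alpha k}a_k$ and $m_{\alpha\alpha}=A_{\alpha k}^2$. If
$\Delta\neq0$ the entry $A_{\alpha k}$ cannot vanish, and whenever it does
not vanish
\begin{equation}
X_k=\frac{m\,e_\alpha e_\alpha^T\,m}{m_{\alpha\alpha}} .
\label{own}
\end{equation}
This holds for any $N$. Next, for $N=3$ and $\Delta\neq0$ one has
$A^TWA=1$. If column $k$ is single, with flavour $\gamma$, this gives
$A_{\gamma k}^2W_{\gamma\gamma}=1$, so that $W_{\gamma\gamma}\neq0$ and
\begin{equation}
X_k=\frac{e_\gamma e_\gamma^T}{W_{\gamma\gamma}} .
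\label{single}
\end{equation}

\section{Inadmissibility of more than $2N-2$ zeroes}

We begin by determining $V(T)$ for every texture. A decomposable texture
makes $mm^\dagger$ block diagonal, so that $U$ has zeroes, and it is not
allowed. We shall nevertheless need its dimension, which is a sum over the
groups of flavours. A group of one flavour contributes 1 if some column
couples to it, and 0 otherwise. A group of two flavours linked by a double
column contributes 2 if this is its only column. Otherwise it contributes 3,
because a further column makes the $2\times2$ determinant nonzero.

An indecomposable texture contains a full column or two double columns of
different kinds. It therefore belongs to exactly one of the following
classes, where $\alpha,\beta,\gamma$ are distinct.

\begin{center}
\begin{tabular}{l p{6.3cm} c l}
\hline
class & columns & $\dim T$ & conditions\\
\hline
L1$_r$ & one full, the others single and covering $r=0,1,2,3$ flavours
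 & $3+r$ & see below\\
L2 & $N=2$, doubles of different kinds & 4 & $m_{\alpha\beta}=\Delta=0$\\
L3 & $N\geq3$, none full, exactly two kinds of doubles & 5 &
 $m_{\alpha\beta}=0$\\
L4 & $N=2$, one full, the other not single & 5 & $\Delta=0$\\
L5 & all other cases & 6 & none\\
\hline
\end{tabular}
\end{center}

In L1$_r$ the off-diagonal entries of $m$ come from the full column $f$
alone. They determine it through
\begin{equation}
f_\alpha f_\beta=m_{\alpha\beta},\qquad
f_\alpha^2=\frac{m_{\alpha\beta}m_{\alpha\gamma}}{m_{\beta\gamma}} .
\label{full}
\end{equation}
The remainder $m-ff^T$ is diagonal with $r$ independent entries, so
$\dim T=3+r$. For $r=3$ there is no condition. For $r=2$, let $\alpha$ be the
flavour without a single column. Then $V(T)$ is the irreducible quadric
$m_{\alpha\alpha}m_{\beta\gamma}=m_{\alpha\beta}m_{\alpha\gamma}$, that is,
$W_{\beta\gamma}=0$. For $r=1$ two rows of $A$ are proportional, so $m$ has a
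null vector with a vanishing component. This vector is proportional to a
column of $U^*$, and the texture is not allowed. Neither is the case $r=0$,
where $m$ has rank one.

In L2 each singlet owns a flavour. Both columns are recovered from
Eq.~(\ref{own}), so $\dim T=4$. The two owned flavours $\alpha,\beta$ share
no column, whence $m_{\alpha\beta}=0$. In L4 we have $\Delta=0$, and we may
specialise the second column to a double one. The full column then owns a
flavour and both columns are again recovered. Hence $\dim T=5$.

In both L2 and L4 the three components of $a_1\times a_2$ are generically
nonzero. Adding any third column therefore makes
$\Delta=[a_3\cdot(a_1\times a_2)]^2$ generically nonzero. It follows that in
L3 the set $V(T)$ strictly contains that of a texture in L2. Since it lies
in the hyperplane $m_{\alpha\beta}=0$, it is this hyperplane.

A texture in L5 has either a full column, a second column that is not single
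and $N\geq3$, or else all three kinds of doubles. In the first case $V(T)$
strictly contains the set $\Delta=0$ of L4. In the second case, specialising
one double column to a single one shows that $V(T)$ contains a hyperplane of
L3, again strictly. In both cases $\dim T=6$, which completes the table.

Two consequences follow. First, an allowed texture with $N\geq3$ never
forces a light mass to vanish, and it imposes either no condition or exactly
one of the six conditions
\begin{equation}
\mbox{(i)}\ \ m_{\alpha\beta}=0,\qquad
\mbox{(ii)}\ \ W_{\alpha\beta}=0,\qquad \alpha\neq\beta .
\label{six}
\end{equation}
These are the conditions found in Ref.~\cite{BERR} for four zeroes and
$N=3$. Additional singlets produce no new ones.

Second, an allowed texture has at least $3+(N-1)$ or $2+2+(N-2)$ free
entries, which is $N+2$ in either case. It thus has at most $2N-2$ zeroes.
Equality holds for one full column, or two doubles of different kinds,
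accompanied by single columns only. For $N\geq3$ the numbers of such allowed
textures with condition (i), with condition (ii) and with no condition are
\begin{equation}
3^{N-1}N(N-1),\qquad 3N\,(2^{N-1}-2),\qquad
N\,(3^{N-1}-3\cdot2^{N-1}+3).
\end{equation}
For $N=3$ these are 54, 18 and 0, in agreement with Ref.~\cite{BERR}.

\section{Textures that determine the matrix $R$}

Let us call an allowed texture rigid if Eq.~(\ref{sum}) has finitely many
solutions for generic $m$. By the fibre dimension theorem of section 2, this
happens if and only if the number of free entries equals $\dim T$. At least
$3N-6$ zeroes are therefore required. Since at most $2N-2$ are allowed,
\emph{there are no rigid textures for $N\geq5$}. For $N=2$ the allowed
textures with one or two zeroes are rigid, as is known \cite{IR}.

For $N=3$, the 72 allowed four zero textures have five free entries and
$\dim T=5$, so they are rigid. A three zero texture is rigid if and only if
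it is in L5. For $N=4$ there must be exactly six free entries, and only
L1$_3$ then has $\dim T=6$. Up to permutations of rows and columns, the rigid
textures with six free entries thus form four categories:
\begin{equation}
\begin{array}{cccc}
\left[\begin{array}{ccc}\times&0&0\\ \times&\times&0\\
\times&\times&\times\end{array}\right]&
\left[\begin{array}{ccc}\times&\times&0\\ \times&\times&0\\
\times&0&\times\end{array}\right]&
\left[\begin{array}{ccc}0&\times&\times\\ \times&0&\times\\
\times&\times&0\end{array}\right]&
\left[\begin{array}{cccc}\times&\times&0&0\\ \times&0&\times&0\\
\times&0&0&\times\end{array}\right]\\[7mm]
\mbox{(A)}&\mbox{(B)}&\mbox{(C)}&\mbox{(D)}
\end{array}
\label{cats}
\end{equation}
They contain 36, 18, 6 and 24 textures respectively. Of the 84 ways of
placing three zeroes in a $3\times3$ matrix, 60 are therefore rigid. Of the
others, 18 belong to L3 and 6 have an empty row or column.

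We now solve each category. The rows in Eq.~(\ref{cats}) are labelled
$\alpha,\beta,\gamma$. We assume only that $\Delta\neq0$ and that $m$ is not
block diagonal in any ordering of the flavours. In each case
$R=d^{-1/2}U^\dagger A$.

\bigskip
(A) There is a solution if and only if $m_{\alpha\alpha}\neq0$ and
$W_{\gamma\gamma}\neq0$. It is unique:
\begin{equation}
X_1=\frac{m\,e_\alpha e_\alpha^T\,m}{m_{\alpha\alpha}},\qquad
X_3=\frac{e_\gamma e_\gamma^T}{W_{\gamma\gamma}},\qquad
X_2=m-X_1-X_3 .
\label{solA}
\end{equation}
Necessity and uniqueness follow from Eqs.~(\ref{own}) and (\ref{single}).
Conversely, $m-X_1$ has a vanishing row $\alpha$. Its $(\beta,\gamma)$ block
is a Schur complement, whose inverse is the $(\beta,\gamma)$ block of $W$.
Subtracting $X_3$ multiplies the determinant of this block by
$1-W_{\gamma\gamma}/W_{\gamma\gamma}=0$. Hence $X_2$ has rank one and the
required zeroes.

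\bigskip
(B) There is a solution if and only if $W_{\gamma\gamma}\neq0$ and
$m_{\gamma\gamma}W_{\gamma\gamma}\neq1$. It is unique:
\begin{equation}
X_3=\frac{e_\gamma e_\gamma^T}{W_{\gamma\gamma}},\qquad m'=m-X_3,\qquad
X_1=\frac{m'e_\gamma e_\gamma^Tm'}{m'_{\gamma\gamma}},\qquad X_2=m'-X_1 .
\label{solB}
\end{equation}
Indeed, $X_3$ is given by Eq.~(\ref{single}), and in $m'$ the first singlet
owns $\gamma$. If $m'_{\gamma\gamma}$ vanished, so would $A_{\gamma1}$, and
$m$ would be block diagonal. Conversely, $m'$ has rank two. Its Schur
complement $X_2$ therefore has rank one and a vanishing row $\gamma$.

\bigskip
(C) Here we number the rows $1,2,3$ and define
\begin{equation}
p=A_{12}A_{23}A_{31},\qquad q=A_{13}A_{21}A_{32},\qquad
P=m_{12}m_{13}m_{23}.
\end{equation}
Then $\det A=p+q$, $\Delta=(p+q)^2$ and $pq=P$. The ratio $t=q/(p+q)$ thus
satisfies
\begin{equation}
t(1-t)=P/\Delta .
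\label{quad}
\end{equation}
Since $WA=(A^{-1})^T$, the product $A_{\alpha k}(WA)_{\alpha k}$ is the term
of $\det A$ containing $A_{\alpha k}$, divided by $\det A$. For any cyclic
permutation $(\alpha,\beta,k)$ of $(1,2,3)$, this gives
\begin{equation}
\begin{array}{c}
W_{\alpha\alpha}A_{\alpha k}^2=t-m_{\alpha\beta}W_{\alpha\beta},\qquad
W_{\beta\beta}A_{\beta k}^2=1-t-m_{\alpha\beta}W_{\alpha\beta},\\[2mm]
A_{\alpha k}A_{\beta k}=m_{\alpha\beta}.
\end{array}
\label{solC}
\end{equation}
If no diagonal entry of $W$ vanishes, each root of Eq.~(\ref{quad}) yields
exactly one solution. To see this, use the cofactor identities
$\Delta W_{12}=m_{13}m_{23}-m_{12}m_{33}$ and
$W_{11}W_{22}-W_{12}^2=m_{33}/\Delta$, together with their permutations.
With Eq.~(\ref{quad}) they imply
\begin{equation}
(t-m_{\alpha\beta}W_{\alpha\beta})(1-t-m_{\alpha\beta}W_{\alpha\beta})
=m_{\alpha\beta}^2\,W_{\alpha\alpha}W_{\beta\beta},
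\label{cons}
\end{equation}
so the three relations (\ref{solC}) are compatible. They reproduce the
off-diagonal entries of $m$ by construction. The two squared entries of row
$\alpha$ add up to
$(1-\sum_{\beta\neq\alpha}m_{\alpha\beta}W_{\alpha\beta})/W_{\alpha\alpha}
=m_{\alpha\alpha}$, as required. There are thus two solutions, which coincide
when $\Delta=4P$.

\bigskip
(D) There is a solution if and only if $P\neq0$. It is unique: the full
column is given by Eq.~(\ref{full}), and the single column of flavour
$\alpha$ has the squared entry $m_{\alpha\alpha}-f_\alpha^2$. If $P=0$, an
entry of $f$ would vanish and $m$ would be block diagonal.

\bigskip
The 72 four zero textures all arise from category (A) by one further zero.
Setting $A_{\gamma1}=0$ gives 36 of them, $A_{\beta1}=0$ gives 18 and
$A_{\gamma2}=0$ gives the last 18. From Eq.~(\ref{solA}),
\begin{equation}
a_1\propto m\,e_\alpha,\qquad
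(X_2)_{\beta\beta}=\frac{\Delta W_{\gamma\gamma}}{m_{\alpha\alpha}}\neq0,
\qquad
(X_2)_{\beta\gamma}=-\frac{\Delta W_{\beta\gamma}}{m_{\alpha\alpha}} .
\end{equation}
The three zeroes are therefore equivalent to $m_{\alpha\gamma}=0$,
$m_{\alpha\beta}=0$ and $W_{\beta\gamma}=0$ respectively. Together with
$m_{\alpha\alpha}W_{\gamma\gamma}\neq0$, this is a necessary and sufficient
condition for a given four zero texture to reproduce a given nonsingular
$m$. It includes the fine-tuned points left aside in Ref.~\cite{BERR}.

\section{Textures that determine the couplings of one heavy neutrino}

For hierarchical heavy neutrinos it is often enough to know a single column
of $A$. We say that $N_k$ is fixed if $X_k$ takes finitely many values for
generic $m$. In this section we show that, in an allowed texture with
$N\geq3$, the singlet $N_k$ is fixed if and only if one of the following
holds:

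\bigskip
(F1) $N_k$ owns a flavour;

\bigskip
(F2) $N=3$ and column $k$ is single;

\bigskip
(F3) merging all single columns of equal flavour gives a rigid texture, and
column $k$ is not merged with another one.

\bigskip
Sufficiency follows from Eqs.~(\ref{own}) and (\ref{single}) in the first
two cases. In the third, single columns of equal flavour enter $m$ only
through the sum of their squares, so they act as one column.

For necessity, let column $k$ have $s$ free entries and let $T'$ be the
texture without it. The map $(a_k,m')\mapsto a_ka_k^T+m'$, with $m'\in V(T')$,
has a dense image in $V(T)$. Its generic fibre has dimension
\begin{equation}
\delta_k=s+\dim T'-\dim T ,
\end{equation}
and the points of a fibre are labelled by $a_k$. If $\delta_k=0$, then $N_k$
is fixed. If $\delta_k>0$, we restrict $m'$ to a dense open subset of $V(T')$
actually produced by $T'$, which does not change the generic fibre
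dimension. There is then an algebraic curve of solutions along which some
entry of $a_k$ is not constant. That entry omits only finitely many complex
values, so $\tilde m_k$ is unbounded.

It remains to solve $\dim T'=\dim T-s$ with the help of section 3, where
$\dim T$ is 5 or 6 and $T'$ has at least two columns.

\bigskip
(a) Column $k$ is full. Then $\dim T'\leq3$, so $T'$ is decomposable. If some
flavour is absent from $T'$, we have (F1). Otherwise $T'$ consists either of
single columns of all three flavours, or of one double column and single
columns of the remaining flavour. Merging gives category (D) or (B), and we
have (F3).

\bigskip
(b) Column $k$ is double. Then $\dim T'\leq4$. If $T'$ is indecomposable, it
is in L1$_1$ or L2. In the first case merging gives category (A) or (B). In
the second case $\dim T=6$, which is category (C). If $T'$ is decomposable,
it has no full column and exactly one kind of double, different from that of
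column $k$. Then $T$ is in L3 and $\dim T'=3$. Consider the flavour not
covered by the doubles of $T'$. If it is absent from $T'$, we have (F1).
Otherwise it contributes 1 to $\dim T'$, so the other two flavours carry only
one column. Merging then gives a four zero texture, and we have (F3).

\bigskip
(c) Column $k$ is single. For $N=3$ we have (F2). For $N\geq4$, the texture
$T'$ is indecomposable, has at least three columns and has $\dim T'\leq5$. It
is thus in L1$_1$, L1$_2$ or L3. Adding a single column raises the dimension
only in the first two classes, and only if its flavour is new among the
single columns. Merging then gives a four zero texture or category (D), and
we have (F3).

\bigskip
This completes the proof. Condition (F1) needs $N-1$ zeroes, (F2) needs two,
and (F3) needs at least $2N-3$. Hence \emph{the minimal number of zeroes that
fixes a heavy neutrino is $N-1$}. For $N=3$, two zeroes fix a heavy neutrino
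precisely when they lie in the same row or in the same column. There is no
intermediate situation: if $N_k$ is not fixed, its washout parameter and its
mixing with the light neutrinos are not even bounded by $m$ and $M_k$, within
the tree level relation (\ref{sum}).

\section{CP violation}

Let $N_1$ be much lighter than the other heavy neutrinos. Its CP asymmetry in
the flavour $\alpha$ is \cite{CRV,Abada}
\begin{equation}
\varepsilon_1^\alpha=-C_1\sum_{k\neq1}
\frac{{\rm Im}\,[(m_D)^*_{\alpha1}(m_D)_{\alpha k}(m_D^\dagger m_D)_{1k}]}
{M_k\,(m_D^\dagger m_D)_{11}},\qquad C_1=\frac{3M_1}{8\pi v^2},
\end{equation}
with $v=246$ GeV. The term $k=1$ may be added, since it vanishes.
Eq.~(\ref{sum}) then gives
\begin{equation}
\varepsilon_1^\alpha=-\frac{C_1}{\tilde m_1}\,
{\rm Im}\,(mX_1^*)_{\alpha\alpha}.
\label{eps}
\end{equation}
If $N_1$ is fixed, all its flavoured asymmetries and washout parameters are
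therefore determined by $m$ and $M_1$.

Suppose now that CP is conserved at low energies. Then $m$ can be made real
by a rephasing, which preserves the texture. Outside category (C), every
fixed $X_k$ is a rational function of $m$ with real coefficients, and so it
is real. The asymmetries (\ref{eps}) of a fixed $N_1$ vanish. In a rigid
texture every column of $m_D$ is real or purely imaginary, and CP is
conserved at all energies. This extends an observation made for four zeroes
in Ref.~\cite{BERR}.

Category (C) behaves differently. For real $m$ with
\begin{equation}
\frac{m_{12}m_{13}m_{23}}{\det m}>\frac14 ,
\label{cpv}
\end{equation}
the roots of Eq.~(\ref{quad}) are $t=\frac12+iy$, with
$y=\pm\sqrt{P/\Delta-1/4}$. The left side of Eq.~(\ref{cons}) is then
positive, so no diagonal entry of $W$ vanishes and both solutions exist. They
are exchanged by CP.

For a cyclic permutation $(j,k,l)$ of $(1,2,3)$, the columns $j$ and $k$
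share only the flavour $l$. Moreover $A_{lj}^2+A_{lk}^2=m_{ll}$ is real.
Hence ${\rm Im}\,(a_j^\dagger a_k)^2=m_{ll}\,{\rm Im}\,A_{lk}^2$, and
Eq.~(\ref{solC}) gives
\begin{equation}
{\rm Im}\,[(m_D^\dagger m_D)_{jk}^2]=y\,M_jM_k\,\frac{m_{ll}}{W_{ll}} .
\end{equation}
For nondegenerate heavy masses these quantities must vanish if CP is
conserved. For the ordering of columns shown in Eq.~(\ref{cats}), the
asymmetries are
\begin{equation}
\varepsilon_1^e=0,\qquad
\varepsilon_1^\mu=\frac{C_1\,y}{\tilde m_1}\,\frac{m_{\mu\mu}}{W_{\mu\mu}},
\qquad
\varepsilon_1^\tau=-\frac{C_1\,y}{\tilde m_1}\,
\frac{m_{\tau\tau}}{W_{\tau\tau}} .
\label{epsC}
\end{equation}
It is well known that, for a free matrix $R$, leptogenesis does not require
low energy CP violation \cite{Reb}. The six textures of category (C) are the
only ones in which this remains possible although $R$ is determined. The low
energy data then fix the size of the asymmetries but not their overall sign.

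\section{Implications}

\subsection{Low energy physics}

By section 3, an analysis of the six conditions (\ref{six}), such as that of
Ref.~\cite{KMNO}, covers every predictive texture with $N\geq3$. In
particular, no allowed texture enforces a diagonal zero of $m$, or one of the
two zero patterns of Ref.~\cite{FGM}, whatever the number of singlets.

Such patterns can still occur at special points, and section 4 says where.
Take a generic matrix with $m_{ee}=m_{e\mu}=0$. Of the conditions
(\ref{six}) it satisfies $m_{e\mu}=0$ and $W_{\mu\tau}=0$. The requirement
$m_{\alpha\alpha}\neq0$ excludes every texture in which the electron flavour
is owned. Exactly six of the 72 four zero textures remain, namely those with
columns coupling to $\{\mu,\tau\}$, $\{e,\tau\}$ and $\{e\}$.

For numerical statements we use the best fit values for normal ordering
\cite{nufit}:
\begin{equation}
\begin{array}{c}
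\Delta m^2_{21}=7.49\times10^{-5}\ {\rm eV}^2,\qquad
\Delta m^2_{31}=2.513\times10^{-3}\ {\rm eV}^2,\\[1mm]
\sin^2\theta_{12}=0.308,\qquad\sin^2\theta_{13}=0.02215,\qquad
\sin^2\theta_{23}=0.470 .
\end{array}
\end{equation}

The region (\ref{cpv}) is compatible with these values. With CP conserved,
$m=O\,{\rm diag}(\pm m_1,\pm m_2,\pm m_3)\,O^T$, where $O$ is real and
orthogonal. At $m_1=0$, each off-diagonal entry receives less than
$0.09\,m_3$ in modulus from the second eigenstate, since
$|O_{\alpha2}O_{\beta2}|\leq1/2$. It receives more than $0.10\,m_3$ from the
third. Thus $P$ tends to a nonzero limit as $m_1\to0$, while $\Delta$ tends
to zero with a sign set by the CP parity of the lightest state. For one of
the two parities, Eq.~(\ref{cpv}) holds for all sufficiently small $m_1>0$.
The entries $m_{\mu\mu}$ and $m_{\tau\tau}$ are then dominated by $m_3$, so
$\varepsilon_1^\mu$ and $\varepsilon_1^\tau$ are nonzero.

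\subsection{Relating leptogenesis to low energy physics}

We now evaluate $\varepsilon_1=\sum_\alpha\varepsilon_1^\alpha$ when $N_1$
satisfies (F1) or (F2), with $\Delta\neq0$. These cases include all the
textures that fix $N_1$ with the minimal number of zeroes. They also include
60 of the 72 four zero textures, 30 of each type.

If $N_1$ owns the flavour $\alpha$, Eqs.~(\ref{own}) and (\ref{eps}) give,
for any $N$,
\begin{equation}
\tilde m_1=\frac{\mu_\alpha^2}{|m_{\alpha\alpha}|},\qquad
\varepsilon_1=-C_1\,
\frac{{\rm Im}\,\big[m_{\alpha\alpha}\sum_i m_i^3\,U_{\alpha i}^{*2}\big]}
{\mu_\alpha^2\,|m_{\alpha\alpha}|},
\label{F1}
\end{equation}
where $\mu_\alpha^2=\sum_i m_i^2|U_{\alpha i}|^2$ and we have used
$m^*mm^*=U^*d^3U^\dagger$. For $\alpha=e$, the washout parameter is the
squared effective mass of beta decay divided by the effective mass of
neutrinoless double beta decay. Since $|m_{ee}|\leq\mu_e$, it is at least
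$8.8$ meV.

If $N=3$ and $N_1$ couples only to the flavour $\alpha$,
Eqs.~(\ref{single}) and (\ref{eps}) give
\begin{equation}
\tilde m_1=\frac1{|W_{\alpha\alpha}|},\qquad
\varepsilon_1=\varepsilon_1^\alpha=-C_1\,
\frac{{\rm Im}\,(m_{\alpha\alpha}W_{\alpha\alpha})}{|W_{\alpha\alpha}|}.
\label{F2}
\end{equation}

The two cases can be treated together. Define positive weights $\rho_i$ and
phases $\phi_i$ by
\begin{equation}
\begin{array}{lll}
\mbox{(F1):}&\rho_i=m_i|U_{\alpha i}|^2/\mu_\alpha^2,&
\phi_i=\arg(U_{\alpha i}^{*2}\,m_{\alpha\alpha}),\\[1mm]
\mbox{(F2):}&\rho_i=|U_{\alpha i}|^2/m_i,&
\phi_i=\arg(U_{\alpha i}^{2}\,W_{\alpha\alpha}).
\end{array}
\end{equation}
Using $m_{\alpha\alpha}=\sum_im_iU_{\alpha i}^2$ and
$W_{\alpha\alpha}=\sum_iU_{\alpha i}^{*2}/m_i$, one finds in both cases
\begin{equation}
\varepsilon_1=-C_1\sum_i\rho_i\,m_i^2\sin\phi_i,\qquad
\sum_i\rho_i\,e^{i\phi_i}=\frac1{\tilde m_1}>0 .
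\label{both}
\end{equation}
The second relation implies $\sum_i\rho_i\sin\phi_i=0$. We may therefore
replace $m_i^2$ by $m_i^2-m_j^2$ in the first, for any $j$, and obtain
\begin{equation}
|\varepsilon_1|\leq\frac{3M_1}{8\pi v^2}\,
\min_j\sum_i\rho_i\,|m_i^2-m_j^2| .
\label{bound}
\end{equation}

For the minimal textures this bound is optimal, for any given light masses,
mixing angles and Dirac phase. Let $\rho_<$ and $\rho_>$ be the total weights
of the states lighter and heavier than $m_j$. Choose $j$ so that neither
exceeds half the sum of all the weights. Then $|\rho_<-\rho_>|\leq\rho_j$.
For $0<\lambda<1$, take $\sin\phi_i=-\lambda$ for the lighter states,
$\sin\phi_i=\lambda$ for the heavier ones and
$\sin\phi_j=\lambda(\rho_<-\rho_>)/\rho_j$, with all cosines positive. Then
$\sum_i\rho_ie^{i\phi_i}$ is positive and
$|\varepsilon_1|=\lambda\,C_1\sum_i\rho_i|m_i^2-m_j^2|$, which approaches the
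bound as $\lambda\to1$.

These phases can be realised. The two Majorana phases adjust the differences
of the $\phi_i$ freely, and their common shift is then fixed by the
positivity in Eq.~(\ref{both}). Finally, $m-X_1$ is symmetric of rank two,
with a vanishing row $\alpha$ in case (F1). It can therefore be supplied by
the remaining $N-1$ singlets.

Eq.~(\ref{bound}) should be compared with the Davidson--Ibarra bound
$|\varepsilon_1|\leq C_1(m_{\max}-m_{\min})$ \cite{DI}, which fails in
general for $N>3$ \cite{Eis,EL}. In case (F1) our bound does not depend on
$N$ and is optimal for $N=3$. It thus restores the Davidson--Ibarra bound
for every $N$.

The improvement is large when $N=3$ and $N_1$ couples only to electrons, as
it does in ten of the four zero textures. For normal ordering, take $j=1$ and
use $\Delta m^2_{i1}/m_i\leq\sqrt{\Delta m^2_{i1}}$. For every value of $m_1$
this gives
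\begin{equation}
|\varepsilon_1|\leq C_1\Big(|U_{e2}|^2\sqrt{\Delta m^2_{21}}
+|U_{e3}|^2\sqrt{\Delta m^2_{31}}\Big)\simeq C_1\times3.7\ {\rm meV},
\end{equation}
whereas the general bound reaches $C_1\times50$ meV. As only one flavour is
produced, no cancellation between flavours is hidden in this number. Consider
thermal leptogenesis from $N_1$ decays, with the usual estimate
$\eta_B\simeq0.96\times10^{-2}\,\kappa\,|\varepsilon_1|$ and an efficiency
$\kappa\leq1$ \cite{BDP}. The observed value $\eta_B\simeq6.1\times10^{-10}$
then requires $M_1$ to exceed about $9\times10^9$ GeV, instead of about
$6\times10^8$ GeV.

\section{Summary and Conclusions}

We have classified the zero textures of $m_D$ for any number $N$ of heavy
neutrinos, in the WB where these and the charged leptons have diagonal
masses. At most $2N-2$ zeroes are allowed, and for $N\geq3$ the only possible
low energy prediction is one off-diagonal zero in $m$ or in its inverse.

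The connection between leptogenesis and low energy data requires fewer zeroes
than these predictions do. Besides the 72 four zero textures, the matrix $R$
is determined by 60 three zero textures and by 24 textures with four
singlets, and by no others with $N\geq3$. One heavy neutrino can be fixed by
$N-1$ zeroes and not by fewer. In the minimal textures its total CP asymmetry
obeys the optimal bound (\ref{bound}). Six of the three zero textures give
two solutions, which can violate CP even when the light sector conserves it.

Our results rest on the tree level seesaw relation. Running below the heavy
masses rescales the rows and columns of $m$ \cite{CRR} and does not affect
the classification, although it has been neglected in the numerical values.
We have not included running above and between the heavy thresholds, nor
zeroes imposed in a basis where the heavy mass matrix is not diagonal.

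\end{document}
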